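\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,slashed}

\title{Mukai duality between instantons and associatives on compact $G_2$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{Question}{Question}
\newcommand{\cf}{\emph{cf.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Dir}{\slashed{D}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact duality between $G_2$ instantons and associative submanifolds on compact manifolds with holonomy $G_2$. The manifolds resolve finite quotients of $T^3\times X$ and $T^3\times X^\vee$, where $X$ and $X^\vee$ are Mukai dual K3 surfaces. The entire moduli space of $G_2$ instantons on a certain $SO(3)$ bundle over the first manifold is in bijection with the set of all associative cycles in a certain homology class of the second. All the solutions are unobstructed, and we give examples with exactly four on each side.
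\end{abstract}

\section{Introduction}

This paper concerns the exchange of \textbf{gauge theory} and \textbf{calibrated geometry} under \textbf{Mukai duality}, on compact manifolds with holonomy $G_2$.

Gukov, Yau and Zaslow \cite{GYZ} proposed that a $G_2$ manifold fibred by K3 surfaces has a mirror, obtained by a Fourier-Mukai transform along the fibres. Such a transform should turn $G_2$ instantons into associative sections; see also Lee and Leung \cite{LL}. Yang Li \cite{Li} made this precise in Donaldson's adiabatic limit \cite{Don}. He constructed the \textbf{Mukai dual fibration}, whose fibres are moduli spaces of anti-self-dual (ASD) connections, and identified its adiabatic associative sections with adiabatic instantons. His theory deals with the limiting equations, over a contractible base and without singular fibres. Global examples, singular fibres, and gauge theory for genuine torsion free structures are left open there. Taken together, these problems lead to the following.

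\begin{Question}
Are there Mukai dual compact manifolds $M$, $M^\vee$ with holonomy $G_2$, such that the actual $G_2$ instantons on $M$ correspond bijectively to the actual associatives in $M^\vee$?
\end{Question}

We show that there are. The input is a \textbf{dihedral K3 surface}, meaning a hyperk\"ahler K3 surface $X$ with a suitable action of a dihedral group $\Gamma$, and an \textbf{admissible} class $w\in H^2(X,\Z/2)$ (\cf Section \ref{dihedral}). The moduli space $X^\vee$ of ASD connections with $w_2=w$ and $p_1=-8$ is again a dihedral K3 surface. The orbifolds
\[
M_0=(T^3\times X)/\Gamma,\qquad M_0^\vee=(T^3\times X^\vee)/\Gamma
\]
are fibred over $B=T^3/\Gamma\cong S^3$, with singular fibres over a link. Away from the link they are Mukai dual fibrations in the sense of \cite{Li}. Their resolutions $M$ and $M^\vee$ are compact and simply connected. They carry torsion free structures $\phi_t$ and $\phi^\vee_t$ with holonomy $G_2$, as in Joyce and Karigiannis \cite{JK}, where $t$ is the size of the exceptional spheres.

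\begin{thm}\label{main}
There are an $SO(3)$ bundle $P\to M$ and a class $[S]\in H_3(M^\vee,\Z)$ such that, for all sufficiently small $t,t'>0$, the following sets are in natural bijection:
\begin{enumerate}
\item the gauge equivalence classes of all $G_2$ instantons on $P$ over $(M,\phi_t)$;
\item all associative integral cycles in $(M^\vee,\phi^\vee_{t'})$ representing $[S]$;
\item the fixed points of $\Gamma$ on $X^\vee$.
\end{enumerate}
Each instanton is irreducible and unobstructed. Each cycle is an unobstructed embedded 3-sphere of multiplicity one, and is a section over $B$. As $t\to0$, the restriction of an instanton to a regular K3 fibre converges to the ASD connection given by the point where the corresponding section meets the dual fibre.
\end{thm}

\begin{thm}\label{example}(\cf Section \ref{quartics})
There are examples in which these sets have exactly four elements, and $M$, $M^\vee$ are not isometric.
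\end{thm}

The content of Theorem \ref{main} lies in the word `all'. The instantons are not assumed to be close to any model, and the cycles are not assumed to be smooth or connected. Counting such objects is the aim of the programmes in \cite{DT,DS,Joyce2}, where the lack of \textbf{compactness} is a basic obstacle.

Individual solutions are known from gluing. Instantons were constructed on resolved orbifolds by Walpuski \cite{Wal} and Platt \cite{Platt}, and on twisted connected sums in \cite{SW,MNS}. The existence of our instantons is an instance of the method of Walpuski and Platt, which is the closest earlier work. Associatives were constructed as fixed loci of involutions by Joyce \cite{Joyce}, and this is how ours arise; see \cite{Bera,DPW} for gluing constructions and \cite{ABSV} for associatives in orbifolds like $M_0$. These constructions do not say whether there are further solutions. Mirror symmetry for $G_2$ manifolds has also been studied from the viewpoints of string theory \cite{BDZ} and of Fueter maps \cite{KP}. We know of no earlier case where the predicted correspondence is established for the full solution sets on compact manifolds with holonomy $G_2$.

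The instantons are classified in Chapters \ref{local} and \ref{compactness}. Each of them concentrates a definite amount of energy along the singular set $\Sigma$ of $M_0$, in the form of a reducible instanton on the Eguchi-Hanson space. A further defect at scale $t$ would cost only about $t^3$, so weak convergence cannot detect it. We compare the instanton with abelian competitors, as in the regularity theory of minimisers, and prove an \textbf{excess decay} estimate accurate to $o(t^3)$. Uniqueness then follows by counting small eigenvalues of a Dirac operator. The associatives are classified in Chapter \ref{associatives}, using an \textbf{approximate calibration} and a Hardy inequality for integral cycles. Theorem \ref{main} is the combination of Theorems \ref{allinstantons} and \ref{allassociatives}.

\begin{rmk}
The theorem is limited to rank two, to one bundle and one homology class, and to metrics near the orbifold limit. The two manifolds have the same Betti numbers, and in our examples they are diffeomorphic, as Mukai dual K3 surfaces are.
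\end{rmk}

We leave the following \textbf{open problems}.
\begin{itemize}
\item Does the bijection preserve the signs with which the solutions should be counted?
\item Is there a similar bijection for Lefschetz K3 fibrations, or between instantons on both sides, as the Nahm transform of \cite{Li} suggests?
\end{itemize}

\section{Mukai dual $G_2$ manifolds}

We first dualise the K3 surface together with its symmetry, and give examples. We then construct the metrics, with the estimates needed later, and define $P$ and $[S]$.

We regard an $SO(3)$ bundle as an oriented Euclidean 3-plane bundle, identified with its adjoint bundle, so that the Lie bracket is the cross product. Then $p_1$ is represented by $\langle F\wedge F\rangle/4\pi^2$. Constants $c,C>0$ are independent of $t$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Dihedral K3 surfaces}\label{dihedral}

\begin{Def}
A \textbf{dihedral K3 surface} is a hyperk\"ahler K3 surface $X$ with isometric involutions $\alpha,\beta$ such that
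\[
\alpha^*(\omega_1,\omega_2,\omega_3)=(\omega_1,-\omega_2,-\omega_3),\qquad
\beta^*(\omega_1,\omega_2,\omega_3)=(-\omega_1,\omega_2,-\omega_3),
\]
the product $\alpha\beta$ has order $4k$ for some $k\geq1$, and the fixed sets $Z_\alpha,Z_\beta$ are nonempty and connected.
\end{Def}

Put $\Gamma=\langle\alpha,\beta\rangle$ and $\tau=(\alpha\beta)^{2k}$. The involution $\tau$ is central and preserves each $\omega_i$. Its fixed points are therefore isolated, with derivative $-1$, and $X^\Gamma$ is finite.

\begin{Def}
A class $w\in H^2(X,\Z/2)$ is \textbf{admissible} if
\begin{enumerate}
\item[(a)] it has an $\alpha$-invariant integral lift and a $\beta$-invariant integral lift, each with square congruent to $4$ modulo $8$;
\item[(b)] no integral lift with square $\geq-8$ is orthogonal to $\omega_1,\omega_2,\omega_3$;
\item[(c)] the moduli space $X^\vee$ of ASD connections with $w_2=w$, $p_1=-8$ is nonempty.
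\end{enumerate}
\end{Def}

By (b) there are no reducible ASD connections with $w_2=w$ and $p_1\geq-8$. Irreducible ones are unobstructed and have $-2p_1-12$ moduli, and $4$ divides $p_1$. Hence
\begin{equation}\label{nolower}
\text{every ASD connection on $X$ with $w_2=w$ has energy at least }32\pi^2,
\end{equation}
and $X^\vee$ is compact. By Mukai's theory (\cite{Mukai}, \cite[Section 6.1]{HL}, \cite{Li2}), $X^\vee$ is a hyperk\"ahler K3 surface. The slant product with $-\frac14p_1$ of the universal bundle is an isometry $\mu:H^2(X,\Q)\to H^2(X^\vee,\Q)$ which carries $[\omega_i]$ to $[\omega_i^\vee]$. If $\ell$ lifts $w$ and $\ell^2=4j$, then the identity $H^2(X^\vee,\Z)=v^\perp/v$ for the Mukai vector $v=(2,\ell,j)$ reads
\begin{equation}\label{lattice}
\mu^{-1}H^2(X^\vee,\Z)=\{\xi-\tfrac a2\ell:\ \xi\in H^2(X,\Z),\ a\in\Z,\ \xi\cdot\ell\equiv aj \bmod 2\}.
\end{equation}

\begin{prop}
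The surface $X^\vee$ is dihedral, and its fixed curves have the same genera as those of $X$.
\end{prop}

\begin{proof}
The group acts on $X^\vee$ by isometries, with the required signs on $\omega_i^\vee$. The action is faithful because $\mu$ is equivariant. Let $\ell$ be the $\alpha$-invariant lift in (a). Since $j$ is odd, the reflection in $\ell$ maps $H^2(X,\Z)$ onto the lattice (\ref{lattice}) after localising at $2$, and it commutes with $\alpha$. So $\alpha$ has the same Nikulin invariants $(r,a,\delta)$ on both surfaces. These determine the topology of the fixed set \cite{Nik2}. The same applies to $\beta$.
\end{proof}

A point $p\in(X^\vee)^\Gamma$ is an ASD connection $A_p$ on a bundle $V_p\to X$. Its stabiliser is trivial, so $\Gamma$ lifts uniquely to $V_p$, preserving $A_p$.

\begin{lem}\label{isotropy}
Along $Z_\alpha$ we have $V_p=\R\oplus L$, where $\alpha$ acts by $(1,-1)$ and $L$ is a complex line bundle of nonzero degree. The same holds for $\beta$.
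\end{lem}

\begin{proof}
Write $Z=Z_\alpha$. The connection comes from a stable rank two bundle $E$ on $(X,I_1)$ with $c_1=\ell$, and $c_2=j+2$ is odd. The involution lifts to $E$, so $E|_Z=E_+\oplus E_-$. An equivariant bundle with trivial action along $Z$ descends to $Y=X/\alpha$, and so has even $c_2$. Thus $E_+$ and $E_-$ are both line bundles. The kernel of $E\to E_-$ does descend, so $c_2(E)-\ell\cdot Z+\deg E_-$ is even.

As $Z$ is connected, every invariant class is pulled back from $Y$ (this is the case $r=a$ of \cite{Nik2}). If $\ell$ comes from $\ell_Y$, then $\ell\cdot Z=-2K_Y\cdot\ell_Y\equiv2\ell_Y^2=\ell^2\equiv0$ modulo $4$. Hence $\deg E_-$ is odd, and $L=E_+^*\otimes E_-$ has degree $2$ modulo $4$.
\end{proof}

\subsection{Quartic examples}\label{quartics}

Consider quartic surfaces whose equations are even in $x_0$ and in $x_1$, and real for
\[
\beta[x_0:x_1:x_2:x_3]=[\bar x_1:\bar x_0:\bar x_2:\bar x_3].
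\]
Let $\alpha$ change the sign of $x_0$, so that $\alpha\beta$ has order $4$. Smooth members are dense in this family. Let $X$ be one close to
\begin{equation}\label{quartic}
(x_0^2-f)(x_1^2-f)=x_3^4-x_2^4,\qquad f=4x_2^2-2x_3^2,
\end{equation}
with the Ricci-flat metric in the hyperplane class $H$.

The curve $Z_\alpha$ is a plane quartic. The real locus of (\ref{quartic}) misses $x_3=0$. In the chart $x_3=1$ it is the double cover $a=x_0^2$ of the sphere $\{|a-f|^2=1-x_2^4\}\subset\C\times\R$. This sphere meets $a=0$ transversely at the four real roots of $17x_2^4-16x_2^2+3$. Hence $Z_\beta$ is a torus, $X$ is dihedral, and $X^\Gamma$ has four points.

\begin{lem}
The class $w=H\bmod2$ is admissible. There is an equivariant biholomorphism $X^\vee\cong X$, under which $\mu(\xi)=-\xi+\frac12(\xi\cdot H)H$.
\end{lem}

\begin{proof}
The lift $H$ is $\alpha$-invariant. A $\beta$-anti-invariant integral class is the first Chern class of a Real line bundle, so it has even degree on a real plane section without real points. By unimodularity $H$ is congruent modulo $2$ to a $\beta$-invariant class $\ell$. Since $H\cdot\ell=0$ and $(H+\ell)/2$ has even square, $\ell^2\equiv4$ modulo $8$. This proves (a).

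Curves of degree at most two are rational, so they do not move on $X$. A lift violating (b) would be $H-2\xi$ with $\xi$ algebraic, $\xi\cdot H=2$ and $\xi^2=0$, and $\xi$ would move. This proves (b).

For $p\in X$ let $E_p$ be the kernel of $\mathcal O^3\to I_p(1)$. It is locally free, with $c_1=-H$ and $c_2=3$. A destabilising line bundle would be $\mathcal O(-\xi)$ with $\xi$ effective of degree at most two. As $h^0(\xi)=1$, it would map into a constant line in $\mathcal O^3$, which is impossible. So the $E_p$ are stable. They are distinct, since the sections of $E_p^*$ fail to generate exactly at $p$. This compact family is therefore all of $X^\vee$, and the construction is equivariant. On $X\times X$ the family has $c_1=-H_1-H_2$, and the mixed part of $ch_2$ is that of the diagonal. This gives $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The classes $\omega_i$ lie in three joint eigenspaces $\Lambda_i$ of $\alpha,\beta$. By the Torelli theorem, small variations inside these give dihedral surfaces. The class $w$ remains admissible, and $(X^\vee)^\Gamma$ still has four points. We show that $X^\vee$ is not isometric to $X$ for a very general variation. Then the orbifolds are not isometric, and so neither are their resolutions for small $t,t'$.

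Completing the square writes our quartic as $G\bar G=h(x_2,x_3)$ with $G$ quadratic. For a non-real linear factor $l$ of $h$, the conic $G=l=0$ and its conjugate are disjoint. Their sum is a class of square $-4$ in $\Lambda_1$, so $\dim\Lambda_1\geq2$. The family of quartics has $14-6=8$ moduli, so $\dim\Lambda_2+\dim\Lambda_3\geq10$, and a very general member has Picard number at most $12$.

Suppose the assertion fails. By countability and analyticity, there is one integral isometry $g$ such that $g^{-1}\mu$ preserves the span of $\omega_1,\omega_2,\omega_3$ for every variation. Two of the three lines can be varied independently, so $g^{-1}\mu=\pm1$ on each $\Lambda_i$. After multiplying by an element of $\pm\Gamma$, the isometry $g$ fixes $H,\Lambda_2,\Lambda_3$ and is $-1$ on $H^\perp\cap\Lambda_1\neq0$. By the Torelli theorem every nearby quartic in the family has a projective symplectic automorphism other than $1$ and $\tau$. This forces Picard number at least $13$ \cite{Nik1}, a contradiction.
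\end{proof}

\subsection{The orbifold and its resolution}

Let $\Gamma$ act on $T^3=\R^3/(\Z\oplus\Z\oplus4k\Z)$ by
\[
\alpha(x)=(x_1,-x_2,-x_3),\qquad\beta(x)=(-x_1,x_2,1-x_3).
\]
The form $\phi_0=dx_{123}-\sum dx_i\wedge\omega_i$ descends to $M_0$. The base $B$ is a union of two solid tori forming $S^3$. The singular set $\Sigma\subset M_0$ consists of two copies of $S^1\times Z_\alpha$ and two of $S^1\times Z_\beta$. The orbifold fundamental group is generated by elements with fixed points, so the space $M_0$ is simply connected. From now on $\tau$ also denotes the involution of $M_0$ induced by $(\mathrm{id},\tau)$.

We write formulae near a copy of $S^1\times Z_\alpha$; the other components are treated in the same way. There $M_0$ is $S^1\times(X\times\C)/(\alpha,-1)$, with coordinates $x$ on $S^1$ and $\zeta$ on $\C$, and $\phi_0=dx\wedge\omega+\mathrm{Re}\,\Omega$ for the product Calabi-Yau structure. Blowing up the singular curves gives the simply connected manifold $M$. The projection $\pi:M\to B$ is smooth, with $(x,\zeta^2)$ as coordinates on $B$.

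Write $dd^c=\frac i2\partial\bar\partial$. The \textbf{Eguchi-Hanson space} $N$ is the minimal resolution of $\C^2/\pm1$, with K\"ahler form $dd^cf_t(s)$, where
\[
s=|u|^2+|\zeta|^2,\qquad f_t'(s)=\Phi(s):=\sqrt{1+t^4/s^2},\qquad f_t(s)=s+O(t^4/s).
\]
Put $\rho=(s^2+t^4)^{1/4}$. The tautological line bundle $\cL\to N$ has degree one on the exceptional sphere. It has a $U(2)$-invariant ASD connection with holonomy $-1$ at infinity, whose real curvature form $\nu$ satisfies $|\nu|=ct^2\rho^{-4}$ and $\|\nu\|^2=2\pi^2$. We call the resulting connection on $\R\oplus\cL$ \textbf{standard}.

Each point of $Z_\alpha$ is the centre of Bochner normal coordinates $(z,u)$ on $X$, with $\alpha(z,u)=(z,-u)$. The discs $z=0$ identify a neighbourhood $U$ of the exceptional set with part of a bundle $\varpi:U\to\Sigma$ with fibre $N$ and structure group $U(1)$, acting on $u$. We call the fibres $N_y$ \textbf{slices}, and write
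\[
U_r=\{\rho\leq r\},\qquad U_{r,r'}=\{r\leq\rho\leq r'\}.
\]
We extend $\rho$ to $M$ so that it is comparable to $1$ outside $U$.

The normal connection defines a metric $\hat g$ on $U$, for which $\varpi$ is a Riemannian submersion and horizontal transport is an isometry of slices. It also extends $\cL$, its connection and the closed form $\nu$ over $U$. For a 2-form $F$ we write $F_v$ for its restriction to the slices and $F_h$ for the remaining components.

\subsection{The torsion free structures}

In this Section an estimate $T=O(\cdot)$ includes the same bound for every $\rho^j\nabla^jT$. The existence of the metrics is due to \cite{JK}. We give a short construction for our case, because we need the estimates and the symmetry.

A local real analytic $\alpha$-invariant potential of $\omega_1$ is uniquely of the form $K_0+|u|^2K_1$, with $K_0,K_1$ analytic on $X/\alpha$. The function $s_X=|u|^2K_1$ is independent of the choices. Put $s=s_X+|\zeta|^2$ and
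\[
\omega'=\omega+dd^c\big(\chi(s)(f_t(s)-s)\big),\qquad\phi'=dx\wedge\omega'+\mathrm{Re}\,\Omega,
\]
for a fixed cutoff $\chi$ equal to $1$ near $0$. On the resolution, $s$ is a smooth positive multiple of the modulus of a local equation of the exceptional divisor. Thus $\omega'=dd^cK_0+dd^cf_t(s)$ extends smoothly, just as on $N$.

In normal coordinates $K_0=|z|^2$ up to fourth order terms, and $K_1=1$ up to second order terms. So on balls of radius comparable to $\rho$,
\begin{equation}\label{models}
\phi'=\phi_{\R\times\C\times N}+O(\rho^2),\qquad\text{and}\qquad\phi'=\phi_0+O(t^4\rho^{-4})\quad\text{if }\rho\geq2t.
\end{equation}
Both models solve the Monge-Amp\`ere equation exactly, so only the product of the two errors contributes to the defect of $\omega'^3$. Hence the closed form $\Psi=\frac12\omega'^2-dx\wedge\mathrm{Im}\,\Omega$ satisfies $*\phi'-\Psi=O(t^4\rho^{-2})$.

Joyce's theorem \cite[Theorem 11.6.1]{Joyce}, in the form stated in \cite[Section 2.3]{JK} with exponent $\frac14$, requires $\phi'$ and $\Psi$ to be closed, injectivity radius $\geq ct$, curvature $\leq Ct^{-2}$, and
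\[
\|{*\phi'}-\Psi\|_{C^0}\leq Ct^{1/4},\quad\|{*\phi'}-\Psi\|\leq Ct^{15/4},\quad\|d(*\phi'-\Psi)\|_{L^{14}}\leq Ct^{-1/4}.
\]
These hold, and we obtain a torsion free $\phi_t=\phi'+\sigma$ with $\sigma$ exact and $|\sigma|\leq Ct^{1/4}$. The holonomy is $G_2$ since $M$ is simply connected.

We use three features of Joyce's proof. The iteration involves no choices, so $\phi_t$ is $\tau$-invariant. It gives $\|\sigma\|\leq Ct^{15/4}$. Finally $d^*\sigma=d^*(\gamma+\mathcal R)$, where $\gamma=\phi'-*\Psi$ and $\mathcal R$ is a smooth pointwise function of size $|\gamma||\sigma|+|\sigma|^2$. Interior elliptic estimates at scale $\rho$ then give
\[
\sigma=O(t^{1/4}),\qquad\|\sigma\|+\|\rho\nabla\sigma\|\leq Ct^{15/4}.
\]
Write $g_t=\hat g+h$ on $U$. In the charts of (\ref{models}), $\nu$ differs from the Eguchi-Hanson form by $O(t^2\rho^{-2})$. We conclude that
\begin{equation}\label{errors}
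|h|\leq C(\rho^2+t^{1/4}),\qquad
\big\||h||\nu|\big\|+\|\nu_h\|+\|\rho\,d^*\nu\|+\|\nu\wedge*\phi_t\|\leq Ct^{7/4}.
\end{equation}

\subsection{The bundle and the homology class}\label{bundle}

Suppose an $SO(3)$ bundle is given outside $U_r$, together with a unit section $n$ on $U_{r,2r}$ such that the complex line bundle $n^\perp$ is nontrivial on the slices. These slices retract to $\R P^3$, which has $H^1=0$ and $H^2=\Z/2$. So $n^\perp\cong\cL\otimes\varpi^*L'$ for a line bundle $L'\to\Sigma$, and the isomorphism is unique up to homotopy and automorphisms of $L'$. We extend the bundle over $U_r$ as $\R\oplus(\cL\otimes\varpi^*L')$. This \textbf{extension along $n$} depends only on the homotopy class of $n$.

For $p\in(X^\vee)^\Gamma$, the pair $(V_p,A_p)$ descends to an instanton on $M_0$. By Lemma \ref{isotropy} it has a distinguished axis along each component of $\Sigma$. An orientation $o$ of the four axes gives an extension $P_{p,o}\to M$. Every connection on a bundle $P'\to M$ satisfies
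\begin{equation}\label{energy}
\|F\|^2=\cE(P')+3\|\pi_7F\|^2,\qquad\cE(P')=-4\pi^2\langle p_1(P')\cup[\phi_t],[M]\rangle,
\end{equation}
and the \textbf{$G_2$ instantons} are those with $\pi_7F=0$, or equivalently $F\wedge*\phi_t=0$.

Reversing one axis changes $p_1$ by $\pm2c_1(L)$ times the class of the exceptional set. This changes $\cE$ by a nonzero multiple of $t^2\deg L$. So exactly one of the sixteen orientations minimises $\cE$. Call the corresponding bundle $P_p$.

On the dual side let $S_p\subset M^\vee$ be the proper transform of $(T^3\times\{p\})/\Gamma$. It is a section over $B$. It is also a three dimensional component of the fixed set of $\tau$, so it is \textbf{associative} \cite[Section 10.8]{Joyce}.

\begin{lem}
The isomorphism class $P$ of $P_p$ and the homology class $[S]$ of $S_p$ do not depend on $p$.
\end{lem}

\begin{proof}
An equivariant map $T^3\to X^\vee$ depending only on $x_3$ is the same as a path $[0,\frac12]\to X^\vee$ from the fixed curve of $\alpha$ to that of $\beta$. These curves are connected and $X^\vee$ is simply connected. So any two constant paths are homotopic, through paths which are constant near their ends. The graphs give a homotopy between the sections. Pulling back the universal bundle, which is equivariant, gives an isomorphism between the orbifold bundles. It matches their sixteen extensions, and hence the minimising ones.
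\end{proof}

If $(X^\vee)^\Gamma$ is empty, we define $P$ and $[S]$ using any such path. Lemma \ref{isotropy} applies at its endpoints. The limiting energy and volume used in Propositions \ref{outer} and \ref{outerassoc} are unchanged, since the family depends on only one coordinate of $T^3$. These Propositions then show that the other two sets in Theorem \ref{main} are empty as well.

\section{Instantons near the model}\label{local}

We prove that the standard connection is a stable minimiser on $N$, and apply this slice by slice to control the Dirac operator on $M$. This yields one instanton for each fixed point $p$, and a uniqueness statement with weak hypotheses. The distance of a curvature form from the model is measured by the gauge invariant function
\[
q=\min_{|m|=1}|F-m\,\nu|,
\]
where $m$ runs over the unit vectors in the fibre of the bundle.

\subsection{Stability on the Eguchi-Hanson space}

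\begin{lem}\label{slice}
Let $A$ be a connection on $\R\oplus\cL\to N$ which is isomorphic to the standard one outside a compact set, and put $e=\|F\|^2-2\pi^2$. Then $e\geq0$ and $\|q\|^2\leq Ce$. If $e$ is small, then $A+a$ is isomorphic to the standard connection for some $a$ with $\|a\|_{L^4}+\|\nabla a\|\leq C\sqrt e$. In that case there is a unit section $m$ with
\[
\|F-m\nu\|+\|\nabla m\|_{L^4}\leq C\sqrt e.
\]
\end{lem}

\begin{proof}
The statement is scale invariant. The charge $-\int\langle F\wedge F\rangle$ lies in $2\pi^2+8\pi^2\Z$, because $p_1$ is even on the double of $N$, which is spin. So $e\geq0$. This part also holds if $A$ is flat at infinity. If $e$ is bounded below, the estimate for $q$ is trivial. If $e$ is small, the charge is $2\pi^2$ and $e=2\|F^+\|^2$.

Let $\cD=(d_A^*,\sqrt2d_A^+)$, and let $a\wedge a$ denote the 2-form with components $a_i\times a_j$. As $N$ is Ricci-flat, the Weitzenb\"ock formula gives
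\[
\|\nabla a\|^2\leq\|\cD a\|^2+4\int|F^-||(a\wedge a)^-|.
\]
We have $|(a\wedge a)^-|^2=\frac12|a\wedge a|^2\leq\frac16|a|^4$. So the last term is at most $(4\pi/\sqrt3+C\sqrt e)\|a\|_{L^4}^2$.

The sharp Sobolev constant of $\R^4$ is $8\pi/\sqrt6$. With nonnegative Ricci curvature it is multiplied by the square root of the asymptotic volume ratio \cite{BK}, and this ratio is $\frac12$ for $N$. The symbol of $\cD$ is isometric, so $|\nabla_1a|\leq|\cD a|+\sum_{i>1}|\nabla_ia|$ in every orthonormal frame, which gives a refined Kato inequality. Together,
\[
\frac{4\pi}{\sqrt3}\|a\|_{L^4}^2\leq\big\|\nabla|a|\big\|^2\leq\frac45\|\nabla a\|^2+C\|\cD a\|^2.
\]
For small $e$ it follows that
\begin{equation}\label{coercive}
\|a\|_{L^4}+\|\nabla a\|\leq C\|\cD a\|.
\end{equation}
The operator $\cD\cD^*$ is $\nabla^*\nabla$ plus a term linear in $F^+$. By the Sobolev inequality $\cD^*$ has no kernel in $L^2$. Thus $\cD$ is an isomorphism onto $L^2$ from the completion in the norm (\ref{coercive}).

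As in \cite{Taubes}, the contraction principle now solves $d_A^*a=0$, $F^+_{A+a}=0$, with the stated bound on $a$. The connection $A+a$ is ASD with charge $2\pi^2$. By Kronheimer and Nakajima \cite{KN} the standard connection is the only such instanton on this bundle, the ADHM data being trivial. Take $m$ to be its parallel section.
\end{proof}

\subsection{The Dirac operator}

\begin{Def}
A sequence of connections on $P_p$, with $t\to0$, is \textbf{modelled on $p$} if $\rho^2|F|$ is bounded, the connections converge smoothly to $A_p$ on compact subsets of $M_0\setminus\Sigma$, and
\[
\lim_{r\to0}\ \limsup_{t\to0}\ \sup_{y\in\Sigma}\int_{N_y\cap U_r}q^2=0.
\]
\end{Def}

Two connections $A,A'$ on $P_p$ induce a connection on the quaternion bundle $\cH=\R\oplus P_p$, by left and right multiplication. A parallel unit section of $\cH$ is a gauge equivalence between them. The spinor bundle of $M$ is $\R\oplus T^*M$, and the coupled Dirac operator is
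\[
\Dir(f,a)=\big(d^*a,\ df+*(*\phi_t\wedge da)\big),\qquad\Dir^2=\nabla^*\nabla+\mathfrak F,
\]
where $\mathfrak F$ is Clifford multiplication by the curvature of $\cH$.

\begin{prop}\label{dirac}
Let $A,A'$ be modelled on $p$. For small $t$,
\begin{equation}\label{hardy}
\|\nabla\psi\|+\|\psi/\rho\|\leq C(\|\Dir\psi\|+\|\psi\|).
\end{equation}
Any sequence with $\|\psi\|=1$ and $\|\Dir\psi\|\to0$ subconverges in $L^2$ to a constant multiple of $(1,0)$.
\end{prop}

\begin{proof}
Fix a small $r$, and first let $\psi$ be supported in $U_r$. On $N_y\cap U_{r,2r}$ both connections are close to the standard one, so we can cut them off to it there, with $e$ small. By Lemma \ref{slice}, each is close on $N_y\cap U_r$ to the standard connection, in $L^4$ and with curvature close in $L^2$, after a gauge transformation. The slice is simply connected, so these gauge transformations lift to $\cH$.

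For the standard connection, $\mathfrak F$ acts only on $T^*N\otimes(\R\oplus\cL)$, since $\nu$ is ASD. So (\ref{coercive}) gives
\[
\int_{N_y}|\nabla_v\psi|^2+\langle\mathfrak F\psi,\psi\rangle\geq c\int_{N_y}|\nabla_v\psi|^2.
\]
The Sobolev inequality shows that this persists for $(A,A')$. By Hardy's inequality on $N$, the right hand side controls $\int|\psi|^2/\rho^2$. We integrate over $\Sigma$. The difference between $g_t$ and $\hat g$ contributes at most $C(r^2+t^{1/4})(\|\nabla\psi\|^2+\|\psi/\rho\|^2)$, which is absorbed. The curvature is bounded outside $U_{r/2}$, so a partition of unity gives (\ref{hardy}).

By (\ref{hardy}), no $L^2$ mass is lost near $\Sigma$. The sequence therefore subconverges strongly to some $\psi$ with $\psi/\rho\in L^2$, which solves the Dirac equation across $\Sigma$. It lifts to a $\Gamma$-invariant harmonic spinor on $T^3\times X$. Such spinors are constant along $T^3$, and form the space $\R\oplus H^1(T^3)\oplus T_pX^\vee$. The second summand has no invariants, and $\tau$ acts by $-1$ on the third.
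\end{proof}

\subsection{Existence and uniqueness}

\begin{prop}\label{existence}
For small $t$ there is a $G_2$ instanton $A_{p,t}$ on $P_p$, modelled on $p$. It is irreducible and unobstructed.
\end{prop}

\begin{proof}
We follow the method of \cite{Wal,Platt}. In radial gauge along the slices, $A_p=\varpi^*(A_p|_\Sigma)+O(\rho)$. Cut off the last term at $\rho\sim t$. On the plane orthogonal to the axis, add the difference between the connection of $\cL$ and its flat limit, which is $O(t^2\rho^{-3})$, cut off at $\rho\sim1$. This gives a connection $A^0$ on $P_p$ modelled on $p$. Its curvature on $U$ is $F_{A_p}+n\nu+O(t^2\rho^{-2})$, where $n$ is the axis. By (\ref{models}) and (\ref{errors}), the error $b=*(F_{A^0}\wedge*\phi_t)$ satisfies $\rho^2|b|\leq Ct^{1/4}$ and $\|b\|\leq Ct^{7/4}$.

For $P_p$-valued spinors, Proposition \ref{dirac} with $A=A'=A^0$ gives $\|\psi/\rho\|\leq C\|\Dir\psi\|$. Put
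\[
\|\psi\|_{\mathrm I}=\sup\rho|\psi|+t^{-3/2}\|\psi/\rho\|,\qquad\|b\|_{\mathrm{II}}=\sup\rho^2|b|+t^{-3/2}\|b\|.
\]
Interior estimates at scale $\rho\geq t$ show that the self-adjoint operator $\Dir$ has a uniformly bounded inverse in these norms. Pointwise products satisfy $\|\psi\cdot\psi'\|_{\mathrm{II}}\leq C\|\psi\|_{\mathrm I}\|\psi'\|_{\mathrm I}$. The contraction principle solves
\[
d_{A^0}^*a=0,\qquad*(F_{A^0+a}\wedge*\phi_t)+d_{A^0+a}f=0
\]
with $\|(f,a)\|_{\mathrm I}\leq Ct^{1/4}$. The two terms of the second equation are $L^2$ orthogonal by the Bianchi identity, so $A_{p,t}=A^0+a$ is an instanton. Elliptic regularity gives smoothness and $\rho^2|\nabla a|\leq Ct^{1/4}$, so it is modelled on $p$. By Proposition \ref{dirac} its deformation operator $\Dir$ is invertible.
\end{proof}

\begin{prop}\label{unique}
Two sequences of $G_2$ instantons modelled on $p$ are gauge equivalent for small $t$.
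\end{prop}

\begin{proof}
Let $\kappa^2$ be the least eigenvalue of $\nabla^*\nabla$ on $\cH$, with unit eigensection $f$. Testing with cutoffs of the section $1$ shows $\kappa\to0$. Suppose $\kappa>0$ along a subsequence. The connection on $\cH$ is an instanton, so
\[
\Dir(f,0)=\kappa\,(0,df/\kappa),\qquad\Dir(0,df/\kappa)=\kappa\,(f,0).
\]
These are two orthonormal spinors with $\|\Dir\psi\|\to0$, contradicting Proposition \ref{dirac}. Hence $f$ is parallel.
\end{proof}

\section{Compactness for instantons}\label{compactness}

In this Chapter $A$ denotes an arbitrary sequence of $G_2$ instantons on $P$, with $t\to0$. We show that a subsequence is modelled on some $p$, after gauge transformations. Section \ref{away} deals with the complement of $\Sigma$. The remaining Sections work inwards, one scale at a time.

We use the $\epsilon$-regularity theorem \cite{Nak,Tian}: if a Yang-Mills connection on a ball of radius $r$ with bounded rescaled geometry has $r^{-3}\int|F|^2$ small, then $r^4|F|^2\leq Cr^{-3}\int|F|^2$ on the half ball.

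\subsection{Convergence away from the singular set}\label{away}

\begin{prop}\label{outer}
There is $p\in(X^\vee)^\Gamma$ such that a subsequence converges to $A_p$, smoothly and up to isomorphism, on compact subsets of $M_0\setminus\Sigma$.
\end{prop}

\begin{proof}
Evaluating the Chern-Weil integral on the glued connection $A^0$ gives
\[
\|F\|^2=\cE(P)\longrightarrow32\pi^2\vol(B)+2\pi^2\vol(\Sigma).
\]
Each regular K3 fibre carries energy at least $32\pi^2$.

For fixed $\delta'$, each slice $N_y\cap U_{\delta'}$ carries energy at least $2\pi^2-o(1)$, uniformly in $y$. Indeed, if its energy is below $2\pi^2$, then on some level set of $\rho$ in $[\sqrt t,\delta']$ the scale invariant energy is $O(1/|\log t|)$. By Uhlenbeck's theorem \cite{Uhl} the connection on this $\R P^3$ is $W^{1,2}$-close to a flat one. It can be continued to a flat end at cost $o(1)$, and Lemma \ref{slice} applies.

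Use the first bound over the complement $B_\delta$ of the $\delta$-neighbourhood of the link, and the second on $U_{\delta'}$ with $\delta'<\delta/2$. These account for all the energy up to $C\delta^2+o(1)$. The remainder includes $\sum\|\iota_{\partial/\partial x_i}F\|^2$ over $B_\delta$, and all energy outside the two regions. Letting $\delta\to0$, we find that $\iota_{\partial/\partial x_i}F\to0$ in $L^2_{loc}(M_0\setminus\Sigma)$, and that any limit of $|F|^2\vol$ on $M_0\setminus\Sigma$ has mass $32\pi^2\vol(B)$.

Lift to $T^3\times X$. The limit measure is also the limit of $-\langle F\wedge F\rangle\wedge dx_{123}$. Since $\langle F\wedge F\rangle\wedge dx_i\wedge dx_j$ is closed, this measure is translation invariant. By $\epsilon$-regularity, a subsequence converges smoothly outside $T^3$ times a finite set. The limit has $\iota_{\partial/\partial x_i}F=0$ and is ASD on the fibres, where its singularities are removable \cite{Uhl}. By (\ref{nolower}) it carries all the mass, so the finite set is empty. Parallel transport along $T^3$ identifies the fibre connections with one $p\in X^\vee$. As $p$ has trivial stabiliser, the limit is the pullback of $p$. It is $\Gamma$-invariant, so $p$ is fixed.
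\end{proof}

\subsection{Abelian approximation on a shell}

The \textbf{Hopf loops} are the orbits in the slices of the scalar circle action on $\C^2/\pm1$. Horizontal transport preserves them. The class $w_2(P)$ is nonzero on each $\R P^3$ in a slice. So there is $\epsilon_0>0$ such that, on any shell where $\rho\geq2t$ and $\rho^2|F|\leq\epsilon_0$, the holonomy around each Hopf loop is close to a rotation by $\pi$. Let $\pm n$ be its axis. The variation formula for holonomy gives
\begin{equation}\label{axis}
|\nabla n|\leq C\oint|F^\perp|,\qquad|\nabla_hn|\leq C\oint|F_h|.
\end{equation}
Here the integrals are over the Hopf loop, and $F^\perp$ is the part of $F$ orthogonal to $n$.

A small $\delta$ will be fixed in Section \ref{decaysection}. On $U_{\delta,2\delta}$ the axis is close to that of $V_p$, so it is orientable, and it remains so on any shell $U_{r,2\delta}$ where it is defined. Define the \textbf{excess}
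\[
E(r)=\min\int_{U_{r,2r}}|F-n\nu|^2,
\]
the minimum being over the sixteen orientations. We shall propagate the condition
\[
(H_r):\qquad\rho^2|F|\leq\epsilon_0\ \text{ on }U_{r,2\delta},\qquad E(r)\leq r^{7/2},
\]
through the range $t^{9/10}\leq r\leq\delta$. Since $A_p$ has bounded curvature, $(H_\delta)$ holds for small $\delta$ and then small $t$. The constants $C$ below do not depend on $\delta$.

\begin{lem}\label{abelian}
Assume $(H_r)$. There is a line bundle $L'\to\Sigma$ with connection such that $A=\bar A+a$ on $U_{r,2r}$, where $\bar A$ is the connection on $\R\oplus(\cL\otimes\varpi^*L')$, the summand $\R$ is spanned by $n$, and
\[
\|a/r\|^2+\|a\wedge a\|^2+\|\varpi^*F_{L'}\|^2_{L^2(U_{2r})}\leq CE(r).
\]
\end{lem}

\begin{proof}
Use the minimising orientation. Write $A=A^n+b$, where $A^n$ preserves $n$ and $|b|=|\nabla n|$. By (\ref{axis}), $|b|\leq C/r$ and $\|b/r\|^2\leq CE(r)$. So the curvature $f$ of the line bundle $K=n^\perp\otimes\cL^{-1}$ has $\|f\|^2\leq CE(r)$.

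The bundle $K$ is trivial on each slice of the shell. There it has a unit section whose connection form $a_v$ is coclosed with zero normal component on the boundary. This section is unique up to a constant phase, and $\|a_v\|\leq Cr\|f\|$. These sections form the circle bundle of a line bundle $L'$ with $K=\varpi^*L'$. Give $L'$ the connection for which the horizontal part $a_h$ of the difference has mean zero on every slice.

For a horizontal lift $v$ we have $\iota_vf=\mathrm{Lie}_va_v-d(a_h(v))$ on the slice. The flow of $v$ is an isometry of slices, so the first term is orthogonal to exact forms. The Poincar\'e inequality gives $\|a_h\|\leq Cr\|f\|$. Averaging the horizontal components of $f$ over a slice gives $F_{L'}$, up to the average of a term of size $r|a_v|$. This bounds $F_{L'}$. Finally every term of $a\wedge a$ contains $b$, so $|a\wedge a|\leq C|a|/r$.
\end{proof}

Let $\chi$ be a cutoff function of $\rho/r$, equal to $0$ near $\rho=r$ and to $1$ near $\rho=2r$. We define two kinds of connections.
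\begin{itemize}
\item The \textbf{competitor} $A'$ equals $\bar A$ on $U_r$, equals $\bar A+\chi a$ on the shell, and equals $A$ outside. By Section \ref{bundle} it lives on one of the bundles $P_{p,o}$.
\item For $y\in\Sigma$, the connection $\hat A_y$ on $N$ equals $A$ on $N_y\cap U_r$, equals $\bar A+(1-\chi)a$ on the shell, and is standard outside. Put $e(y)=\|F_{\hat A_y}\|^2-2\pi^2$.
\end{itemize}
The curvature of $\bar A+\chi a$ is $F_{\bar A}+\chi(F-F_{\bar A})+d\chi\wedge a+(\chi^2-\chi)a\wedge a$, and similarly for $1-\chi$. So in the modified regions both curvatures differ from $n\nu$ by terms of total square integral at most $CE(r)$.

\subsection{The energy comparison}

\begin{prop}\label{comparison}
If $(H_r)$ holds and $\delta$, $t$ are small, then
\[
\int_{U_{2r}}q^2+\int_\Sigma e\leq Cr^{7/2}.
\]
\end{prop}

\begin{proof}
By (\ref{energy}) and the choice of $P$, the energy of $A$ is at most that of $A'$. They agree outside $U_{2r}$, so the same holds on $U_{2r}$.

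We pass from $g_t$ to $\hat g$. The difference of the energy densities is a gauge invariant quadratic form $\mathcal Q$ of norm at most $C|h|$. Since $\mathcal Q(m\nu)$ is independent of the unit vector $m$,
\[
|\mathcal Q(F)-\mathcal Q(m\nu)|\leq C|h|(q^2+q|\nu|).
\]
The same holds for $A'$, and the terms $\mathcal Q(m\nu)$ cancel. By (\ref{errors}), for any fixed $\eta>0$ and for $\delta,t$ small enough,
\[
\int_{U_{2r}}|F|^2_{\hat g}-|F_{A'}|^2_{\hat g}\leq\eta\int_{U_{2r}}q^2+C_\eta(E(r)+t^{7/2}).
\]

The energy on a slice is the charge plus $2\|F_v^+\|^2$. The charge of $A$ minus that of $A'$ on $N_y\cap U_{2r}$ equals the charge of $\hat A_y$ minus $2\pi^2$, since the same Chern-Simons term of $a$ at $\rho=2r$ occurs in both. Also $\nu_v^+=0$ and $\|\nu_h\|\leq Ct^{7/4}$. Hence
\[
\int_\Sigma e+\int_{U_r}|F_h|^2\leq\eta\int_{U_{2r}}q^2+C_\eta(E(r)+t^{7/2}).
\]
On the other hand, Lemma \ref{slice} applied to each $\hat A_y$ gives
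\[
\int_{U_{2r}}q^2\leq C\Big(\int_\Sigma e+\int_{U_r}|F_h|^2+t^{7/2}\Big)+E(r).
\]
Choose $\eta$ small and combine the two inequalities.
\end{proof}

Let $\epsilon\in(0,\frac18)$ be fixed. The Proposition and $\epsilon$-regularity give
\begin{equation}\label{inward}
\rho^2|F|\leq C_\epsilon\big(r^{1/4}+(t/r)^2\big)\quad\text{on }U_{\epsilon r,r}.
\end{equation}
So the axis extends over this region, if $\delta$ and $t$ are small depending on $\epsilon$.

\subsection{Coherence of the orientations}

The function $q$ does not distinguish $n\nu$ from $-n\nu$, so different slices might prefer different orientations. We show that a change of orientation costs horizontal energy. The argument is modelled on the lower bound for interfaces in the Modica-Mortola theory of phase transitions.

\begin{prop}\label{coherence}
There is $C_1$, independent of $\epsilon$, such that if $(H_r)$ holds and $\delta,t$ are small depending on $\epsilon$, then for some orientation
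\[
\int_{U_{\epsilon r,r}}|F-n\nu|^2\leq C_1r^{7/2}.
\]
\end{prop}

\begin{proof}
We work on one component of $\Sigma$. Call $y$ \emph{good} if $e(y)\leq t^{1/10}$. The other points form an open set $\Sigma_0$ with $|\Sigma_0|\leq Ct^{-1/10}r^{7/2}$.

\emph{Step 1: the sign of a good slice.} Let $m$ be given by Lemma \ref{slice}. The holonomy around a Hopf loop moves $m$ by at most $\oint|\nabla m|$, so $|m\times n|\leq C\oint|\nabla m|$. Also $|d\langle m,n\rangle|\leq|\nabla m|+|m\times n||\nabla n|$. The Poincar\'e inequality on $N_y\cap U_{\epsilon r,r}$ shows that $\|m\mp n\|^2\leq C_\epsilon r^4e(y)$ for one sign. This divides the good points into sets $\Sigma_\pm$. For $y\in\Sigma_\pm$,
\begin{equation}\label{goodslice}
\int_{N_y\cap U_{\epsilon r,r}}|F_v\mp n\nu_v|^2\leq\big(C+C_\epsilon(t/r)^4\big)e(y).
\end{equation}

\emph{Step 2: a barrier.} Put $j(y)=\|F_h\|_{L^2(N_y\cap U_r)}$. We claim that $\int_\gamma j\geq c_0t$ for every path $\gamma$ from $\Sigma_+$ to $\Sigma_-$, for a small constant $c_0$.

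Suppose not. Horizontal and parallel transport along $\gamma$ identify the two slices and their bundles. The two connections then differ by a form $b$ with $\|b\|\leq c_0t$. Denote the data at the far end by primes, and let $\chi_0$ be a cutoff function of $\rho/t$ supported in $\rho\leq4t$. We pair the identity $F_v'-F_v=d_Ab+b\wedge b$ with $\chi_0m\nu$. As $\|d_A^*(\chi_0m\nu)\|\leq C/t$ and $|\nu|\leq Ct^{-2}$, this gives
\[
\int\chi_0\,(1-\langle m,m'\rangle)|\nu|^2\leq Cc_0+o(1).
\]
Next, $|d\langle m,m'\rangle|\leq|\nabla m|+|\nabla'm'|+|b|$. So the averages of $\langle m,m'\rangle$ over consecutive dyadic annuli at radius $\rho$ differ by at most $C(t^{1/20}+c_0t/\rho)$. Summing, the average at radius $r$ is at least $1-Cc_0-o(1)$. But $\|n-n'\|\leq Crt=o(r^2)$ there, by (\ref{axis}). Since $m$ is close to $n$ and $m'$ to $-n'$, this is a contradiction for small $c_0$.

\emph{Step 3: one sign is rare.} By Step 2 the sets $\Sigma_\pm$ are closed, and any path between them contains a subpath between them with interior in $\Sigma_0$. If both are nonempty, let $\varphi(y)$ be the minimum of $c_0t$ and the infimum of $\int_\gamma j\,1_{\Sigma_0}$ over paths from $\Sigma_+$ to $y$. Then $\varphi=0$ on $\Sigma_+$, $\varphi=c_0t$ on $\Sigma_-$, and $|d\varphi|\leq j\,1_{\Sigma_0}$ almost everywhere. The $L^1$ Sobolev inequality on $\Sigma$ gives
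\[
t\,\min(|\Sigma_+|,|\Sigma_-|)^{2/3}\leq C|\Sigma_0|^{1/2}\|j\|\leq Ct^{-1/20}r^{7/2}.
\]
Orient $n$ so that $\Sigma_-$ is the smaller set.

Over $\Sigma_+$ we use (\ref{goodslice}) and Proposition \ref{comparison}. Elsewhere we use $|F-n\nu|\leq q+2|\nu|$. The extra contribution is at most
\[
C_\epsilon(t/r)^4(|\Sigma_0|+|\Sigma_-|)\leq C_\epsilon\big(t^{39/10}r^{-4}+t^{97/40}r^{-9/4}\big)r^{7/2}.
\]
This is $o(r^{7/2})$, because $r\geq t^{9/10}$.
\end{proof}

\subsection{Decay of the excess}\label{decaysection}

\begin{lem}\label{linear}
There is $C_2$ such that for every $\theta\in(0,\frac18)$ and every sufficiently small $\epsilon$ the following holds. If $r$, $t/r$ and $\sup_{U_{\epsilon r,r}}\rho^2|F|$ are at most $\epsilon^2$, then every $P$-valued 2-form $\Xi$ satisfies
\[
\int_{U_{\theta r,2\theta r}}|\Xi|^2\leq C_2\theta^4\int_{U_{\epsilon r,r}}|\Xi|^2+\frac{r^2}{\epsilon}\int_{U_{\epsilon r,r}}|(d_A+d_A^*)\Xi|^2.
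\]
\end{lem}

\begin{proof}
By a covering argument it suffices to prove this with the left side taken over a ball of radius $r/2$ in $\Sigma$, and the right side over the concentric ball of radius $r$. Suppose it fails for a sequence $\epsilon\to0$. Rescale by $r$, pass to the double cover of the slices, and normalise the left side to be $1$. On compact subsets of $B^3\times(B^4\setminus0)$ the metrics become flat and the connections trivial. By elliptic estimates the forms subconverge in $L^2_{loc}$ to a closed and coclosed form of finite $L^2$ norm. Its components are harmonic. They extend across $B^3\times0$, since a subspace of codimension four is removable for $L^2$ harmonic functions. The mean value inequality bounds the left side of the limit by $C\theta^4\int|\Xi|^2$. This is a contradiction if $C_2>C$.
\end{proof}

We now fix the constants: first $\theta$ with $C_1C_2\theta^{1/2}\leq\frac12$, then $\epsilon<\min(\theta,\epsilon_0)$ as in Lemma \ref{linear}, and then $\delta$ small.

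\begin{prop}\label{decay}
For small $t$ and $t^{9/10}\leq r\leq\delta$, the condition $(H_r)$ implies $(H_{\theta r})$. Consequently $\int_{U_r}q^2\leq Cr^{7/2}$ throughout this range.
\end{prop}

\begin{proof}
By (\ref{inward}), the curvature bound extends inwards and Lemma \ref{linear} applies. Take $\Xi=F-n\nu$, oriented as in Proposition \ref{coherence}. We have $d_AF=0$, $d_A^*F=0$ and $d\nu=0$, so
\[
|(d_A+d_A^*)\Xi|\leq C(|\nabla n||\nu|+|d^*\nu|).
\]
Since $F^\perp=\Xi^\perp$, the estimates (\ref{axis}) and (\ref{errors}) give
\[
r\|(d_A+d_A^*)\Xi\|\leq C_\epsilon\big((t/r)^2\|\Xi\|+t^{7/4}\big)=o(r^{7/4})
\]
on $U_{\epsilon r,r}$. Thus $E(\theta r)\leq(C_1C_2\theta^4+o(1))r^{7/2}\leq(\theta r)^{7/2}$, uniformly in $r$. The last assertion follows by induction from $(H_\delta)$ and Proposition \ref{comparison}.
\end{proof}

\begin{thm}\label{allinstantons}
For small $t$, every $G_2$ instanton on $P$ is gauge equivalent to $A_{p,t}$ for exactly one $p\in(X^\vee)^\Gamma$.
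\end{thm}

\begin{proof}
We show that our subsequence is modelled on $p$. Taking $r=t^{9/10}$ in Proposition \ref{decay} gives
\[
\int_{U_r}q^2\leq Ct^{63/20}=o(t^3).
\]
For a large constant $\Lambda$ and $\Lambda t\leq\rho\leq\delta/2$, $\epsilon$-regularity gives
\begin{equation}\label{neck}
\rho^2|F|\leq C\big((t/\rho)^2+\rho^{1/4}+t^{3/40}\big).
\end{equation}
On $U_{2\Lambda t}$ it applies to balls whose radius is a small multiple of $t$. So the rescalings by $t$, centred anywhere on the exceptional set, subconverge smoothly on $\R^3\times N$. Any limit has $F=m\nu$ for a unit section $m$. The Bianchi identity gives $\nabla m\wedge\nu=0$, so $m$ is parallel, because $\nu$ has rank four. In particular $t^2q\to0$ uniformly on $U_{2\Lambda t}$. With (\ref{neck}) this bounds $\rho^2|F|$ and gives
\[
\sup_y\int_{N_y\cap U_r}q^2\leq C(\Lambda^{-4}+r^{1/2})+o(1),
\]
where $\Lambda$ is arbitrary.

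It remains to check that the isomorphisms in Proposition \ref{outer} extend to isomorphisms with $P_p$ over $M$. On $U_{2\Lambda t}$ the vector $m$ minimising $|F-m\nu|$ is a smooth section, and $m^\perp$ has degree one on the exceptional spheres. It is almost parallel, so it is close to one orientation of the axis $n$ where both are defined. Thus $P$ is the extension along $n$, and the isomorphisms extend to $P\cong P_{p,o}$ for this orientation $o$. Then $o$ minimises $\cE$, so $P_{p,o}=P_p$.

By Proposition \ref{unique}, the subsequence is eventually equivalent to $A_{p,t}$. The sequence was arbitrary, so for small $t$ there are no other instantons. Different fixed points give inequivalent instantons, since their limits on a K3 fibre differ.
\end{proof}

\section{Associative cycles}\label{associatives}

This Chapter applies to any dihedral K3 surface. We use it for $X^\vee$, and drop the superscript. An \textbf{associative cycle} is an integral 3-current $Q$ without boundary whose oriented tangent plane $\xi$ satisfies $\phi_t(\xi)=1$ almost everywhere. Its mass $\mathbf M(Q)$ depends only on its homology class.

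We first locate $Q$ away from $\Sigma$. Near $\Sigma$ we use no regularity theory. Instead we show that $S_p$ has strictly less mass than any other homologous cycle which is close to it away from $\Sigma$.

\subsection{Convergence away from the singular set}

\begin{prop}\label{outerassoc}
Any sequence of associative cycles in the class $[S]$, with $t\to0$, has a subsequence converging to $(T^3\times\{p\})/\Gamma$ for some $p\in X^\Gamma$. The convergence is smooth and of multiplicity one on compact subsets of $M_0\setminus\Sigma$.
\end{prop}

\begin{proof}
We have $\mathbf M(Q)=\langle[\phi_t],[S]\rangle\to\vol(B)$. If $\chi$ is supported in the regular part of $B$, then $\pi^*(\chi\,dx_{123})$ is closed, so its integral over $Q$ is $\int_B\chi$. Letting $\chi$ increase to $1$, we see that a limit current has no mass over the link and has tangent planes $\partial_1\wedge\partial_2\wedge\partial_3$. Its lift is therefore $T^3$ times a positive 0-cycle in $X$. This 0-cycle has degree one and is $\Gamma$-invariant. The masses converge since the currents are calibrated, so Allard's theorem \cite{All} gives smooth convergence.
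\end{proof}

\subsection{An approximate calibration}

Fix $p$ and a small $\delta$. Identify $S_p$ with $B$, and let $\lambda=\pi^*\vol_{S_p}$. This is a closed simple 3-form. Where it is nonzero, $\lambda/|\lambda|$ is the volume form of the \textbf{horizontal space} $(\ker d\pi)^\perp$. Put
\[
W=\min\big(1,\ \mathrm{dist}(\cdot,S_p)^2/\rho^2\big).
\]

Near $p$ let $(z,u)$ be normal coordinates centred at $p$, so that $\tau(z,u)=(-z,-u)$. Let $D_0$ be a smooth increasing function of $|z|^2$, equal to $|z|^2$ near $0$ and extended by a positive constant outside the chart. On $U_\delta$ define the smooth functions
\[
D=D_0+\Phi(s)s_X,\qquad R=\sqrt{|\zeta|^4+t^4}.
\]
On $N$ we have $\Phi(s)|u|^2=\rho^2|u|^2/s$. So $D$ is comparable to the squared distance to $S_p$, and $R+\Phi(s)s_X$ is comparable to $\rho^2$. Hence
\[
|dD|\leq C\sqrt D,\qquad cW\leq\frac D{R+D}\leq CW.
\]

\begin{lem}\label{calibration}
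We have $|\lambda|\leq1+C_3t^{1/4}W$ on $M$. At points of $U_\delta$ where $|\lambda|\geq\frac12$, every horizontal unit vector $v$ satisfies $|dD(v)|\leq Ct^{1/4}\sqrt{DW}$.
\end{lem}

\begin{proof}
Consider first the model $\R\times\C\times N$, with $S_p=\{z=u=0\}$. The metric of $N$ has eigenvalue $1/\Phi$ on the complex radial line and $\Phi$ on its orthogonal complement. Therefore $\lambda=dx\wedge dd^c|\zeta|^2/\Phi(|\zeta|^2)$, and
\[
|\lambda|=\frac{\Phi(s)|\zeta|^2+\Phi(s)^{-1}|u|^2}{s\,\Phi(|\zeta|^2)}\leq1,
\]
since $\Phi\geq1$ is decreasing. The function $\Phi(s)|u|^2$ is a multiple of the moment map for rotating $u$. This rotation is tangent to the fibres of $\pi$, so $dD$ vanishes on horizontal vectors. The same two properties are obvious in the product model $T^3\times X$, with $D$ replaced by $D_0+s_X$.

By (\ref{models}), the actual data differ from the first model when $\rho\leq\sqrt t$, and from the second when $\rho\geq\sqrt t$, by relative errors $O(t^{1/4})$. Moreover, throughout $U_\delta$,
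\begin{equation}\label{lambda}
\lambda=(1+O(t^{1/4}))\,dx\wedge dd^c|\zeta|^2/\Phi(|\zeta|^2).
\end{equation}
This proves the Lemma wherever $W$ is bounded below.

Where $W$ is small, work in a ball of radius comparable to $\rho$ centred on $S_p$. There the error bounds include scale invariant derivatives, and $\tau$ acts by $-1$ in the normal directions. Along $S_p$ the horizontal space is $TS_p$, by $\tau$-invariance, so $|\lambda|=1$. Let $v$ be the horizontal lift of a coordinate vector field on $B$, normalised at the centre. The differences of $|\lambda|^2$ and $\rho^{-1}dD(v)$ from their model values are $\tau$-invariant and vanish on $S_p$. So they vanish to second order, and Taylor's theorem bounds them by $Ct^{1/4}W$.
\end{proof}

For an oriented 3-plane $\xi$ define
\[
e=1-\lambda(\xi)+C_3t^{1/4}W\ \geq\ |\lambda|-\lambda(\xi)\ \geq\ 0.
\]
If $e\leq\frac14$, then $|\lambda|\geq\frac34$ and $\xi$ is within $C\sqrt e$ of the horizontal space. In all cases, therefore,
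\begin{equation}\label{tilt}
\big|dD|_\xi\big|\leq C\sqrt D\big(\sqrt e+t^{1/4}\sqrt W\big)\quad\text{on }U_\delta.
\end{equation}

\subsection{A Hardy inequality for cycles}

\begin{prop}\label{cyclehardy}
Let $Q$ be an integral 3-cycle which, outside $U_{\delta/4}$, is a $C^1$-small graph of multiplicity one over $S_p$. For small $t$,
\[
\int_QW\leq C|\log t|^2\int_Qe.
\]
\end{prop}

\begin{proof}
Over $B_{\delta/3}$ the cycle is the graph of a section $\kappa$ of the flat bundle with fibre $T_pX$. The holonomy contains $\tau=-1$, so $\int|\kappa|^2\leq C\int|\nabla\kappa|^2$. The horizontal spaces of $g_t$ and of the product metric agree on $S_p$, so $|\nabla\kappa|^2\leq C(e+t^{1/2}|\kappa|^2)$. Hence
\begin{equation}\label{poincare}
\int_{Q\setminus U_{\delta/2}}W\leq C\int_Qe.
\end{equation}

On $U_\delta$ let $\vartheta=\arg\zeta$, and put
\[
G=D\log\frac{R+D}{t^2+D},\qquad\eta=G\,d\vartheta\wedge dx.
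\]
The form $\eta$ is smooth, because $G/(R-t^2)$ and $(R-t^2)d\vartheta$ are. By (\ref{lambda}),
\[
d\eta=\big(2+O(t^{1/4})\big)\frac D{R+D}\,\lambda+\frac{\partial G}{\partial D}\,dD\wedge d\vartheta\wedge dx.
\]
The inequality $\log(1+y)\leq(1+\log(1+y))\,y/(1+y)$, with $y=(R-t^2)/(t^2+D)$, gives
\[
\Big|\frac{\partial G}{\partial D}\Big|\leq C|\log t|\,\frac{R-t^2}{R+D}.
\]
Also $|d\zeta|^2\leq CR/|\zeta|^2$ and $R-t^2\leq|\zeta|^4/R$, so $|(R-t^2)d\vartheta|\leq C\sqrt R$. Using (\ref{tilt}) and $\lambda(\xi)\geq1-e$, we obtain for small $t$
\[
\begin{split}
d\eta(\xi)&\geq cW-Ce-C|\log t|\sqrt W\big(\sqrt e+t^{1/4}\sqrt W\big)\\
&\geq\tfrac c2W-C|\log t|^2e.
\end{split}
\]
Let $\chi$ be a cutoff supported in $U_\delta$ and equal to $1$ on $U_{\delta/2}$. Since $Q$ is a cycle, $\int_Qd(\chi\eta)=0$. On the support of $d\chi$ we have $|\eta|\leq C|\log t|W$, and this term is controlled by (\ref{poincare}). The Proposition follows.
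\end{proof}

\begin{thm}\label{allassociatives}
For small $t$, the associative cycles in the class $[S]$ are exactly the spheres $S_p$, $p\in X^\Gamma$. They are unobstructed.
\end{thm}

\begin{proof}
Let $Q$ be as in Proposition \ref{cyclehardy}, and homologous to $S_p$. Then $\int_Q\lambda=\vol(S_p)$, so
\[
\int_Qe=\mathbf M(Q)-\vol(S_p)+C_3t^{1/4}\int_QW.
\]
Since $t^{1/4}|\log t|^2\to0$, the Proposition gives
\begin{equation}\label{strict}
\int_QW\leq C|\log t|^2\big(\mathbf M(Q)-\vol(S_p)\big).
\end{equation}
By Proposition \ref{outerassoc}, for small $t$ every associative cycle in the class $[S]$ satisfies the hypothesis for some $p$. For such a cycle the right hand side vanishes. So $Q$ is supported on $S_p$, and it equals $S_p$ because it has degree one over $B$.

Applied to normal graphs, (\ref{strict}) shows that the second variation of volume at $S_p$ is positive definite. By McLean's formula \cite{McL} the second variation is the squared $L^2$ norm of the deformation operator. This self-adjoint operator is therefore invertible.
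\end{proof}

Theorems \ref{allinstantons} and \ref{allassociatives} show that $A_{p,t}\leftrightarrow p\leftrightarrow S_p$ is a bijection with the stated properties. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{ABSV} B. Acharya, A. Braun, E. Svanes, R. Valandro, \emph{Counting associatives in compact $G_2$ orbifolds}, arXiv:1812.04008.
\bibitem{All} W. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem{BK} Z. Balogh, A. Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}, Math. Ann. 385 (2023).
\bibitem{Bera} G. Bera, \emph{Associative submanifolds in twisted connected sum $G_2$-manifolds}, arXiv:2209.00156.
\bibitem{BDZ} A. Braun, M. Del Zotto, \emph{Mirror symmetry for $G_2$-manifolds: twisted connected sums and dual tops}, arXiv:1701.05202.
\bibitem{Don} S. Donaldson, \emph{Adiabatic limits of co-associative Kovalev-Lefschetz fibrations}, arXiv:1603.08391.
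\bibitem{DS} S. Donaldson, E. Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. 16 (2011).
\bibitem{DT} S. Donaldson, R. Thomas, \emph{Gauge theory in higher dimensions}, in The Geometric Universe, Oxford, 1998.
\bibitem{DPW} S. Dwivedi, D. Platt, T. Walpuski, \emph{Associative submanifolds in Joyce's generalised Kummer constructions}, arXiv:2202.00522.
\bibitem{GYZ} S. Gukov, S.-T. Yau, E. Zaslow, \emph{Duality and fibrations on $G_2$ manifolds}, arXiv:hep-th/0203217.
\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge, 2010.
\bibitem{Joyce} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford, 2000.
\bibitem{Joyce2} D. Joyce, \emph{Conjectures on counting associative 3-folds in $G_2$-manifolds}, arXiv:1610.09836.
\bibitem{JK} D. Joyce, S. Karigiannis, \emph{A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi-Hanson spaces}, arXiv:1707.09325.
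\bibitem{KP} K. Kawai, T. Pacini, \emph{Anisotropic calibrations, Fueter maps and mirror symmetry}, arXiv:2605.21161.
\bibitem{KN} P. Kronheimer, H. Nakajima, \emph{Yang-Mills instantons on ALE gravitational instantons}, Math. Ann. 288 (1990).
\bibitem{LL} J.-H. Lee, N. C. Leung, \emph{Geometric structures on $G_2$ and $Spin(7)$-manifolds}, Adv. Theor. Math. Phys. 13 (2009).
\bibitem{Li} Y. Li, \emph{Mukai duality on adiabatic coassociative fibrations}, arXiv:1908.08268.
\bibitem{Li2} Y. Li, \emph{Mukai duality on K3 surfaces from the differential geometric perspective}, arXiv:1908.05017.
\bibitem{McL} R. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998).
\bibitem{MNS} G. Menet, J. Nordstr\"om, H. S\'a Earp, \emph{Construction of $G_2$-instantons via twisted connected sums}, arXiv:1510.03836.
\bibitem{Mukai} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in Vector Bundles on Algebraic Varieties, Oxford, 1987.
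\bibitem{Nak} H. Nakajima, \emph{Compactness of the moduli space of Yang-Mills connections in higher dimensions}, J. Math. Soc. Japan 40 (1988).
\bibitem{Nik1} V. Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979).
\bibitem{Nik2} V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections}, J. Soviet Math. 22 (1983).
\bibitem{Platt} D. Platt, \emph{$G_2$-instantons on resolutions of $G_2$-orbifolds}, Comm. Math. Phys. 405 (2024).
\bibitem{SW} H. S\'a Earp, T. Walpuski, \emph{$G_2$-instantons over twisted connected sums}, arXiv:1310.7933.
\bibitem{Taubes} C. Taubes, \emph{Self-dual Yang-Mills connections on non-self-dual 4-manifolds}, J. Differential Geom. 17 (1982).
\bibitem{Tian} G. Tian, \emph{Gauge theory and calibrated geometry, I}, Ann. of Math. 151 (2000).
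\bibitem{Uhl} K. Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, and \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).
\bibitem{Wal} T. Walpuski, \emph{$G_2$-instantons on generalised Kummer constructions}, Geom. Topol. 17 (2013).
\end{thebibliography}

\end{document}
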